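\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\Al}{\mathrm{A}}
\newcommand{\frF}{\mathsf{F}}
\newcommand{\frI}{\mathsf{I}}
\newcommand{\mM}{\mathsf{M}}
\newcommand{\clF}{\mathcal{F}}
\newcommand{\clI}{\mathcal{I}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Di}{\lozenge}
\newcommand{\vf}{\varphi}
\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\univ}[1]{#1^{(\forall)}}
\newcommand{\asum}[2]{\sum\nolimits^{#1}_{#2}}
\newcommand{\Red}{\leq_{\mathrm{T}}^{\mathrm{PSpace}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\NPO}{\mathrm{NPO}}

\title{A short proof of the reduction\\ from sums of Kripke frames to their summands}
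\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shapirovsky proved that modal satisfiability on sums of Kripke frames over
Noetherian orders is polynomial space Turing reducible to satisfiability on
the summands enriched with the universal modality. We give a short
self-contained proof of this theorem. The reduction is a recursion on
strictly decreasing sets of subformulas, and it treats formulas with and
without the universal modality at once.
\end{abstract}

\section{Introduction}

The composition method of model theory recovers the theory of a structure
from the theories of its parts \cite{FV59,She75}. This note concerns an
instance of the method in modal logic.

To form the \emph{sum} of frames $\frF_i$ over an index frame $\frI$, one
replaces each point $i$ of $\frI$ by a copy of $\frF_i$ and lets the
relations of $\frI$ connect different copies. Thus preorders are sums of
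clusters, and the frames used by Beklemishev \cite{Bek10} to study the
provability logic GLP are iterated sums of singletons. Transfer of the
finite model property and decidability to sums was studied in
\cite{BR10,Sha18}. Building on \cite{Sha05,Sha08}, Shapirovsky
\cite[Theorem~11]{Sha22} obtained a transfer theorem for complexity: when
the indices are Noetherian orders, satisfiability on sums is decidable in
polynomial space with an oracle for the summands.

The proof in \cite{Sha22} has three stages. A theorem quoted from
\cite{Sha18} replaces Noetherian orders by trees of small height and
branching. A series of decomposition lemmas then yields an algorithm for an
auxiliary problem, conditional satisfiability, on such trees. Finally, this
problem is reduced to and from satisfiability with the universal modality.

The proof below consists of two lemmas, each proved by one induction.
Lemma~\ref{lem:label} replaces a model on a sum by a labelling of the index
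order with sets of subformulas. Lemma~\ref{lem:good}, which involves no
modal logic, describes the sets $Y$ that occur as the union of all labels.
Its point is that above a maximal node whose label contains $\chi$, the
union of the labels is contained in $Y\setminus\{\chi\}$. So we can recurse
on $Y$ itself, and the resulting description is already the algorithm. We
need no prior bound on trees and no auxiliary decision problem.

The ingredients have a history. Evaluating a formula in a summand after
substituting $\top$ for the diamonds witnessed outside it is due to
Shapirovsky; Lemma~\ref{lem:label} is a form of
\cite[Lemmas 4.5 and 4.7]{Sha18}. Fixing the truth values of universal
subformulas in advance is standard, cf.\ \cite{Hem96}. Maximal witnesses are
the usual tool of selective filtration \cite{Fin85,CZ97}. Bounding the depth
of a search by a monotone set of subformulas goes back to Ladner
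\cite{Lad77}; the recursion closest in form to ours is the one Je\v{r}\'abek
\cite[Section~3]{Jer20} uses for cluster-extensible transitive logics. Our
contribution is to run such a recursion directly on sums of arbitrary
frames.

Section~\ref{sec:prel} fixes the notation. The two lemmas are in
Section~\ref{sec:sums}, and the theorem is stated and proved in
Section~\ref{sec:compl}. Section~\ref{sec:var}, on which nothing else
depends, recovers the version for bounded trees \cite[Theorem~17]{Sha22} and
treats iterated sums.

\section{Preliminary definitions}\label{sec:prel}

Fix $\Al\le\omega$. \emph{Formulas} are built from variables using $\bot$,
$\to$, diamonds $\Di_b$ for $b<\Al$, and the universal diamond $\E$; other
Boolean connectives are abbreviations. A \emph{frame} is
$\frF=(W,(R_b)_{b<\Al})$ with $W\neq\varnothing$ and
$R_b\subseteq W\times W$, and a \emph{model} on $\frF$ adds a valuation of
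the variables. Truth is defined as usual: $\Di_b\chi$ is true at $w$ if
$\chi$ is true at some $v$ with $wR_bv$, and $\E\chi$ is true at $w$ if
$\chi$ is true at some point of the model. A formula is \emph{satisfiable}
in a model if it is true at one of its points, and in a frame or a class of
frames if it is satisfiable in a model on such a frame.

For a class $\clF$ of frames, $\Sat\univ{\clF}$ is the set of all formulas
satisfiable in $\clF$, and $\Sat\clF$ is the set of those among them that do
not contain $\E$. (In \cite{Sha22}, $\E$ is written $\Di_0$ and the other
indices are shifted by one.) We write $P\Red Q$ if $P$ is decided by a
deterministic machine with oracle $Q$ all of whose tapes, the oracle tape
included, are polynomially bounded.

An \emph{order} is a strict partial order. It is \emph{Noetherian} if it has
no infinite ascending chain, that is, if each non-empty subset has a maximal
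element. A \emph{finite tree} is a finite order with a least element in
which the predecessors of every element form a chain.

\section{Sums}\label{sec:sums}

Fix $a<\Al$ and a class $\clF$ of frames.

\begin{definition}
Let $\frI=(I,<)$ be a non-empty order and let
$\frF_i=(W_i,(R_{i,b})_{b<\Al})$, $i\in I$, be frames. Their
\emph{$a$-sum over $\frI$} has the domain $\{(i,w)\mid i\in I,\ w\in W_i\}$
and the relations
\[
(i,w)\,R_b\,(j,v)\quad\text{iff}\quad
(i=j\text{ and }wR_{i,b}v)\ \text{ or }\ (b=a\text{ and }i<j).
\]
For a class $\clI$ of non-empty orders, $\asum{a}{\clI}\clF$ is the class of
$a$-sums of frames in $\clF$ over orders in $\clI$.
\end{definition}

Choosing a model $\mM$ on the sum is the same as choosing a model $\mM_i$ on
each $\frF_i$; we write $\mM=\asum{a}{\frI}\mM_i$.

\subsection{Decomposition into summands}

Fix a formula $\vf$ and let $S$ be the set of its subformulas. For
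$\Theta,X\subseteq S$ we define a translation
$\psi\mapsto\psi^{\Theta,X}$ on $S$. It fixes variables and $\bot$, commutes
with $\to$ and with $\Di_b$ for $b\ne a$, and satisfies
\[
(\Di_a\chi)^{\Theta,X}=
\begin{cases}\top&\text{if }\chi\in X,\\
\Di_a\,\chi^{\Theta,X}&\text{otherwise,}\end{cases}
\qquad
(\E\chi)^{\Theta,X}=
\begin{cases}\top&\text{if }\chi\in\Theta,\\
\bot&\text{otherwise.}\end{cases}
\]
One should think of $\Theta$ as the subformulas true somewhere in a sum, and
of $X$ as those true somewhere above a given summand.

For $T\subseteq S$, write $X\rhd_\Theta T$ if there is a model on a frame in
$\clF$ in which $\psi^{\Theta,X}$ is satisfiable exactly for $\psi\in T$.
This is a single question about the summands:
\begin{equation}\label{eq:query}
X\rhd_\Theta T\quad\text{iff}\quad
\bigwedge_{\psi\in T}\E\,\psi^{\Theta,X}\ \wedge
\bigwedge_{\psi\in S\setminus T}\neg\E\,\psi^{\Theta,X}
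\ \in\ \Sat\univ{\clF}.
\end{equation}

\begin{definition}
Let $\rhd$ be a binary relation on the subsets of $S$. A
\emph{$\rhd$-labelling} of a possibly empty order $(I,<)$ is a family
$(T_i)_{i\in I}$ of subsets of $S$ such that
\[
T_{>i}\rhd T_i\quad\text{for all }i\in I,
\qquad\text{where }T_{>i}=\bigcup\nolimits_{j>i}T_j .
\]
Its \emph{value} is $\bigcup_{i\in I}T_i$.
\end{definition}

\begin{lemma}\label{lem:label}
Let $\frI$ be a non-empty order. Then $\vf$ is satisfiable in an $a$-sum
over $\frI$ of frames in $\clF$ iff, for some $\Theta\subseteq S$ containing
$\vf$, the order $\frI$ has a $\rhd_\Theta$-labelling with value $\Theta$.
\end{lemma}

\begin{proof}
Consider a model $\mM=\asum{a}{\frI}\mM_i$ and any family $(T_i)_{i\in I}$
of subsets of $S$. Put $\Theta=\bigcup_iT_i$ and abbreviate
$\psi^{\Theta,T_{>i}}$ to $\psi^i$. We compare two properties of
$\psi\in S$:
\begin{align}
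\text{for all }i:\quad \psi\in T_i\ &\text{ iff }\
\mM,(i,w)\models\psi\text{ for some }w;\label{eq:global}\\
\text{for all }i:\quad \psi\in T_i\ &\text{ iff }\
\mM_i,w\models\psi^i\text{ for some }w.\label{eq:local}
\end{align}
We claim that if one of them holds for all $\psi\in S$, then so does the
other. Assume that one does. It suffices to prove, by induction on
$\psi\in S$, that
\begin{equation}\label{eq:truth}
\mM,(i,w)\models\psi\quad\text{iff}\quad\mM_i,w\models\psi^i
\qquad\text{for all }i\text{ and }w,
\end{equation}
since \eqref{eq:truth} makes \eqref{eq:global} and \eqref{eq:local}
equivalent for $\psi$.

The cases of variables, $\bot$ and $\to$ are immediate. So is that of
$\Di_b$ with $b\neq a$, because $R_b$ never leaves a summand. Let $\psi$ be
$\E\chi$ or $\Di_a\chi$. By the induction hypothesis, \eqref{eq:global} and
\eqref{eq:local} are equivalent for $\chi$, so \eqref{eq:global} holds for
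$\chi$. Hence $\chi$ is true somewhere in $\mM$ iff $\chi\in\Theta$, which
settles the case of $\E\chi$. Likewise, $\chi$ is true at some $(j,v)$ with
$j>i$ iff $\chi\in T_{>i}$. Therefore
\[
\mM,(i,w)\models\Di_a\chi\quad\text{iff}\quad
\chi\in T_{>i}\ \text{ or }\
\mM,(i,v)\models\chi\text{ for some }v\text{ with }wR_{i,a}v .
\]
By the induction hypothesis, the right-hand side says that
$\mM_i,w\models(\Di_a\chi)^i$. The claim is proved.

If $\vf$ is satisfiable in $\mM$, where the $\mM_i$ are models on frames in
$\clF$, define the $T_i$ by \eqref{eq:global}. Then $\vf\in\Theta$, and
\eqref{eq:local} shows that $T_{>i}\rhd_\Theta T_i$ for all $i$. Conversely,
given a $\rhd_\Theta$-labelling with value $\Theta\ni\vf$, choose models
$\mM_i$ witnessing $T_{>i}\rhd_\Theta T_i$. Then \eqref{eq:local} holds,
hence so does \eqref{eq:global}, and $\vf$ is satisfiable in the sum of the
$\mM_i$.
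\end{proof}

\subsection{Labellings of Noetherian orders}

Here $\rhd$ is an arbitrary binary relation on the subsets of the finite set
$S$.

\begin{definition}\label{def:good}
A set $Y\subseteq S$ is \emph{$\rhd$-good} if for every $\chi\in Y$ there
are $X,T\subseteq Y$ such that
\[
\chi\in T\setminus X,\qquad X\rhd T,\qquad X\text{ is $\rhd$-good}.
\]
\end{definition}

Since $X\subseteq Y\setminus\{\chi\}$, this is a definition by recursion on
$|Y|$. The empty set is good.

\begin{lemma}\label{lem:good}
Let $Y\subseteq S$.
\begin{enumerate}
\item If $Y$ is the value of a $\rhd$-labelling of a Noetherian order, then
$Y$ is $\rhd$-good.
\item If $Y$ is $\rhd$-good, then $Y$ is the value of a $\rhd$-labelling of
a disjoint union of $|Y|$ finite trees.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|Y|$ in both parts. For $Y=\varnothing$ both are
trivial, the order in the second being empty.

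1. Let $(T_i)_{i\in I}$ be the labelling and let $\chi\in Y$. Choose $i$
maximal with $\chi\in T_i$, and put $T=T_i$, $X=T_{>i}$. Then
$X,T\subseteq Y$, $\chi\in T\setminus X$ and $X\rhd T$. By transitivity the
set $\{j\mid j>i\}$ is upward closed, so the restriction of the labelling to
it is again a labelling of a Noetherian order. Its value is $X$, and
$|X|<|Y|$. So $X$ is good.

2. For $\chi\in Y$ take $X,T$ as in Definition~\ref{def:good}. By the
induction hypothesis, $X$ is the value of a labelling of a disjoint union of
$|X|$ finite trees. Add a new least element with the label $T$. As
$X\rhd T$, we obtain a labelling of a finite tree. Its value $X\cup T$
contains $\chi$ and is contained in $Y$. The disjoint union of these
labelled trees over all $\chi\in Y$ has value $Y$.
\end{proof}

\section{Complexity}\label{sec:compl}

The following is the main theorem of \cite{Sha22}. It is stated there for
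finite $\Al$, an assumption that we do not use.

\begin{theorem}[{\cite[Theorem~11]{Sha22}}]\label{thm:main}
Let $a<\Al$, let $\clF$ be a class of frames, and let $\clI$ be a class of
non-empty Noetherian orders that contains every finite tree.
\begin{enumerate}
\item $\Sat\asum{a}{\clI}\clF\ \Red\ \Sat\univ{\clF}$.
\item If $\clI$ is moreover closed under finite disjoint unions, then
$\Sat\univ{\bigl(\asum{a}{\clI}\clF\bigr)}\ \Red\ \Sat\univ{\clF}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\vf$ be the input; in part~1 it does not contain $\E$. We show that in
both parts
\begin{equation}\label{eq:crit}
\vf\text{ is satisfiable in }\asum{a}{\clI}\clF\quad\text{iff}\quad
\text{some $\Theta\subseteq S$ containing $\vf$ is $\rhd_\Theta$-good}.
\end{equation}
The ``only if'' direction follows from Lemmas~\ref{lem:label}
and~\ref{lem:good}(1). Conversely, let $\Theta\ni\vf$ be
$\rhd_\Theta$-good. By Lemma~\ref{lem:good}(2), $\Theta$ is the value of a
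$\rhd_\Theta$-labelling of a non-empty finite disjoint union of finite
trees. In part~2 this order belongs to $\clI$, and Lemma~\ref{lem:label}
applies. In part~1, keep only one tree in which some label contains $\vf$.
This tree belongs to $\clI$, and its labelling has a value $\Theta'\ni\vf$.
Since $\E$ does not occur in $\vf$, the relations $\rhd_\Theta$ and
$\rhd_{\Theta'}$ coincide, and Lemma~\ref{lem:label} applies again.

To decide the right-hand side of \eqref{eq:crit}, run through all
$\Theta\ni\vf$ and evaluate Definition~\ref{def:good} as written: loop over
$\chi,X,T$, test $X\rhd_\Theta T$ by the oracle query \eqref{eq:query}, and
recurse on $X$. Let $n=|S|$. A call stores $Y,\chi,X,T$ in $O(n)$ bits. The
argument of a call is a proper subset of that of its caller, so at most
$n+1$ calls are active at a time, and the stack takes $O(n^2)$ bits. Each
query is computed in polynomial time and has length at most quadratic in the
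length of $\vf$. Thus all tapes are polynomially bounded.
\end{proof}

\begin{example}
Let $\Al=1$ and let $\clF$ consist of an irreflexive singleton. Sums over
Noetherian orders are then just the Noetherian orders, whose logic is GL.
For $\vf$ without $\E$, the relation $X\rhd_\Theta T$ says that $T$ is the
set of subformulas true under some Boolean assignment in which $\Di_0\chi$
is true iff $\chi\in X$. So Definition~\ref{def:good} becomes a polynomial
space procedure for GL.
\end{example}

\begin{remark}
The trees built in Lemma~\ref{lem:good}(2) have height at most $|Y|$ and
branching less than $|Y|$, by the same induction. The bounds on trees from
which the proof in \cite{Sha22} starts thus come out as a by-product.
\end{remark}

\section{Variations}\label{sec:var}

In \cite{Sha22} the reduction is also given in a more technical form, for
bounded trees and conditional satisfiability, and this form is applied to
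iterated sums. Both are easily obtained from labellings. In this section
$\vf$ does not contain $\E$.

We recall the terminology of \cite{Sha18,Sha22}. A \emph{condition} is a
sequence $\Gamma=(\Gamma_b)_{b<\Al}$ of subsets of $S$. The relation
$\models_\Gamma$ is defined like $\models$, except that $\Di_b\chi$ is true
everywhere when $\chi\in\Gamma_b$. A \emph{tie} $(\vf,Y,\Gamma)$ is
\emph{satisfiable} in a frame if, in some model on it, $Y$ is the set of
members of $S$ that are true at some point in the sense of $\models_\Gamma$.
Let $\Gamma\cup^aX$ be the result of adding $X$ to $\Gamma_a$. Write
$X\rhd_\Gamma T$ if $(\vf,T,\Gamma\cup^aX)$ is satisfiable in a frame in
$\clF$.

\begin{lemma}\label{lem:tie}
Let $\frI$ be a non-empty order. A tie $(\vf,Y,\Gamma)$ is satisfiable in an
$a$-sum over $\frI$ of frames in $\clF$ iff $Y$ is the value of a
$\rhd_\Gamma$-labelling of $\frI$.
\end{lemma}

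\begin{proof}
In the proof of Lemma~\ref{lem:label}, read $\mM,(i,w)\models_\Gamma\psi$
for $\mM,(i,w)\models\psi$, and $\mM_i,w\models_{\Gamma\cup^aT_{>i}}\psi$
for $\mM_i,w\models\psi^i$. In the induction the case of $\E$ disappears,
for $\Di_b\chi$ with $\chi\in\Gamma_b$ both sides of \eqref{eq:truth} are
true, and the other cases are unchanged. So again \eqref{eq:global} holds
for all $\psi$ iff \eqref{eq:local} does. The former makes $\bigcup_iT_i$
the set of subformulas true somewhere in $\mM$ under $\Gamma$, and the
latter says that each $\mM_i$ witnesses $T_{>i}\rhd_\Gamma T_i$.
\end{proof}

\subsection{Bounded trees}

Let $\Tr(h,r)$ be the class of finite trees in which chains have at most $h$
elements and each element has at most $r$ immediate successors.

\begin{corollary}
Let $h,r\geq1$. A tie $(\vf,Y,\Gamma)$ is satisfiable in
$\asum{a}{\Tr(h,r)}\clF$ iff $Y=T\cup Y_1\cup\dots\cup Y_k$, where
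$0\le k\le r$, $\;Y_1\cup\dots\cup Y_k\rhd_\Gamma T$, and each
$(\vf,Y_l,\Gamma)$ is satisfiable in $\asum{a}{\Tr(h-1,r)}\clF$ (so $k=0$ if
$h=1$).
\end{corollary}

\begin{proof}
A labelling of a tree in $\Tr(h,r)$ consists of labellings of $k\le r$ trees
in $\Tr(h-1,r)$, with values $Y_1,\dots,Y_k$, and a root label $T$ such that
$Y_1\cup\dots\cup Y_k\rhd_\Gamma T$. Apply Lemma~\ref{lem:tie}.
\end{proof}

This is the recursion that Algorithm~1 of \cite{Sha22} executes, so the
corollary gives its correctness, which is \cite[Theorem~17]{Sha22}.

\subsection{Iterated sums}

Let $\NPO$ be the class of non-empty Noetherian orders. Given indices
$a_0,\dots,a_{s-1}<\Al$, put $\clF_s=\clF$ and
$\clF_k=\asum{a_k}{\NPO}\clF_{k+1}$ for $k<s$.

\begin{corollary}
Satisfiability of $\vf$ in $\clF_0$ is decidable in polynomial space with
the oracle $\Sat\univ{\clF}$, even when $(a_0,\dots,a_{s-1})$ is part of the
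input.
\end{corollary}

\begin{proof}
We look for $Y\ni\vf$ such that the tie with this $Y$ and the empty
condition is satisfiable in $\clF_0$. Let $k<s$ and $Y\ne\varnothing$. By
Lemmas~\ref{lem:tie} and~\ref{lem:good}, $(\vf,Y,\Gamma)$ is satisfiable in
$\clF_k$ iff $Y$ is good for the relation
``$(\vf,T,\Gamma\cup^{a_k}X)$ is satisfiable in $\clF_{k+1}$''.
Definition~\ref{def:good} consults this relation only for non-empty $T$, so
it can be evaluated recursively by the same test. A tie in $\clF_s$ is
tested by a query of the form \eqref{eq:query}, with the translation that
replaces $\Di_b\chi$ by $\top$ whenever $\chi\in\Gamma_b$. For each $k$ at
most $|S|+1$ calls are active at a time. Each of them stores $O(|S|)$ bits,
the number $k$, and a condition given by at most $s$ subsets of $S$. The
total is polynomial.
\end{proof}

For a singleton with empty relations and the sequence $(0,\dots,s-1)$, this
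is the step in the PSpace bound for GLP \cite[Section~5.3]{Sha22} for which
bounded trees are used there.

\section{Conclusion}

The reduction from sums to summands rests on two facts. A summand interacts
with the rest of a sum only through the sets of subformulas true above it
and true anywhere. Above a maximal witness, the first of these sets is
strictly smaller than the second. Lemma~\ref{lem:good} assumes nothing about
the relation $\rhd$, so it applies to any language for which an analogue of
Lemma~\ref{lem:label} holds.

\end{document}
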